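\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vecc}{\operatorname{vec}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\maxev}{\operatorname{maxeval}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{The Robust Cragg--Donald Statistic as a Test\\ for Weak Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For the linear model with $p$ endogenous regressors, $k$ instruments and independent observations, we show that the robust Cragg--Donald rank statistic is a test for weak instruments, with critical values that do not depend on the form of heteroskedasticity. Let $\lambda$ be its noncentrality parameter. The largest concentration parameter attained by a linear GMM estimator lies between $\lambda/(2\pi kp)$ and $\lambda$. For $p\ge2$ there are $p$ composite instruments for which the squared Nagar bias of every linear combination of the coefficients is at most $p^2(k+1)/(4\lambda)$ times its variance. This bound applies to the usual IV estimator when $k=p$, and is sharp when $k=p=2$. For a feasible Fuller-type estimator, the share of the exact squared bias in the mean squared error is $O(1/\lambda)$, uniformly over all designs. The rank statistic loses this role under clustering, where a maximal effective F-statistic takes its place.
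\end{abstract}

\noindent{\small\textbf{Keywords:} Instrumental variables, weak instruments, heteroskedasticity, multiple endogenous regressors, rank test, GMM}

\noindent{\small\textbf{JEL Codes:} C12, C26}

\section{Introduction}

Applied studies with several endogenous regressors often report a robust rank statistic and compare it with the critical values of Stock and Yogo (2005), see Baum, Schaffer and Stillman (2007). Those critical values were derived under homoskedasticity, and the robust statistics of Cragg and Donald (1997) and Kleibergen and Paap (2006) were designed to detect underidentification. It has not been known whether a large value of either statistic guarantees anything about the bias of an estimator under heteroskedasticity. The problem is discussed by Andrews, Stock and Sun (2019).

With one endogenous regressor the position is clear. Montiel Olea and Pflueger (2013) relate their effective F-statistic to the Nagar bias of two-stage least squares (2SLS). Windmeijer (2023) extends this to linear generalized method of moments (GMM) estimators. He shows that the robust F-statistic, which is the rank statistic in this case, governs the Nagar bias of one of them, the GMMf estimator. For several regressors, Lewis and Mertens (2025) provide a test for 2SLS, based on a different statistic and with critical values that depend on the error covariance matrix. Windmeijer (2023) leaves two problems open: the extension of his results to several regressors, and the size of the Wald test.

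The main contribution of this paper is that, with independent observations and arbitrary heteroskedasticity, the robust Cragg--Donald statistic tests for weak instruments for any number of regressors. We first maximize the effective F-statistic over all weight matrices. With one regressor this returns the robust F-statistic and the GMMf estimator. With several, the maximum is the value of a convex relaxation of the Cragg--Donald problem, and Theorem \ref{thm:equiv} shows that the relaxation loses at most a factor $2\pi kp$. Theorem \ref{thm:nagar} then bounds the Nagar bias of every coefficient relative to its own standard deviation, and gives explicit critical values. With two regressors and two instruments, a Cragg--Donald F-statistic above $25.9$ rejects, at the 5\% level, that the squared Nagar bias of any coefficient exceeds a tenth of its variance. Theorem \ref{thm:exact} dispenses with the Nagar approximation and allows the weight matrix to be estimated.

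We also mark the limits of these results. Under clustering, the Cragg--Donald statistic can diverge while the IV estimator converges to the probability limit of OLS. The Kleibergen--Paap statistic cannot be substituted for it. And with two regressors, first-stage statistics cannot control the size of the robust Wald test, even in a just-identified model.

The proofs rest on the fact that each independent observation adds a matrix of rank one to the first-stage noise. The special role of rank-one matrices in questions of singularity is known from Lov\'asz (1989) and Rump (1997), and Theorem \ref{thm:equiv} is a Euclidean relative of their results. The averaging argument in the proof of Theorem \ref{thm:nagar} is a shifted form of one that gives the planar strong polarization inequality, see Ambrus (2009) and Mart\'inez and Ortega-Moreno (2026). We prove everything that we use from this circle of ideas.

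Section \ref{sec:model} sets out the model. Section \ref{sec:max} introduces the maximal effective F-statistic, and Section \ref{sec:cd} contains the results for the Cragg--Donald statistic. Section \ref{sec:exact} treats the exact bias, and Section \ref{sec:designs} gives designs that show sharpness and the limits just described.

\section{Model, Assumptions and F-Statistics}\label{sec:model}

The structural and first-stage equations are
\[
y=X\beta+u,\qquad X=Z\Pi+V_2,
\]
where $X$ is $n\times p$, $Z$ is $n\times k$ with $k\ge p$, and exogenous controls have been partialled out. The reduced-form error is $v_1=u+V_2\beta$. We use the weak-instrument asymptotics of Staiger and Stock (1997).

\begin{assumption}\label{as:weak}
$\Pi=c/\sqrt n$ for a fixed matrix $c$. As $n\to\infty$, $Z'Z/n\overset{p}{\to}Q_{zz}$ and $\vecc(Z'[v_1\;V_2])/\sqrt n\overset{d}{\to}N(0,W)$, with $Q_{zz}$ and $W$ positive definite. There is an estimator $\hat W\overset{p}{\to}W$.
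\end{assumption}

With $C=Q_{zz}c$, the matrix $Z'[y\;X]/\sqrt n$ converges in distribution to
\begin{equation}\label{eq:limit}
R=[\gamma\;\;\Gamma]=[C\beta\;\;C]+[\psi\;\;V],\qquad \vecc[\psi\;\;V]\sim N(0,W).
\end{equation}
All statements about bias refer to this limit experiment, in which $W$ is known. Let $\xi=\psi-V\beta$ and $W_2=\Var(\vecc V)$.

Assumption \ref{as:weak} allows for clustering and serial correlation. The next assumption describes independent observations, and places no restriction on their heteroskedasticity.

\begin{assumption}\label{as:ind}
$W=\lim_{n\to\infty} n^{-1}\sum_{i=1}^n\E[w_iw_i'\otimes z_iz_i']$, where $w_i'$ and $z_i'$ are the rows of $[v_1\;V_2]$ and $Z$.
\end{assumption}

The finite sums of matrices $ww'\otimes zz'$ form a closed convex cone, because the generators of trace one form a compact set. Under Assumption \ref{as:ind}, $W$ is therefore such a sum, and we can write
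\begin{equation}\label{eq:rankone}
[\xi\;\;V]=\sum_{j=1}^m g_j\,z_j\,[u_j\;\;v_j'],
\end{equation}
with independent standard normal $g_j$ and fixed $z_j\in\mathbb R^k$, $u_j\in\mathbb R$, $v_j\in\mathbb R^p$. For general $W$ we still have $V=V(g)$, where $V(t)=\sum_jt_jV_j$ for fixed matrices $V_j$, but these need not have rank one. We write $|\cdot|$ for the Euclidean norm, and
\[
\|\Delta\|_W^2=(\vecc\Delta)'W_2^{-1}\vecc\Delta=\min\{|t|^2:V(t)=\Delta\}.
\]
For nonzero positive semidefinite matrices $A$ ($p\times p$) and $\Omega$ ($k\times k$), the matrices
\[
M(A)=\E[VAV'],\qquad T(\Omega)=\E[V'\Omega V]
\]
are positive definite. The \emph{Cragg--Donald concentration parameter} is
\begin{equation}\label{eq:lambda}
\lambda=\min_{\delta\ne0}\delta'C'M(\delta\delta')^{-1}C\delta
=\min\{|t|^2:C\delta=V(t)\delta\text{ for some }\delta\neq0\}.
\end{equation}
It is the squared $\|\cdot\|_W$-distance from $C$ to the rank-deficient matrices. Replacing $(C,W_2)$ by $(Z'X/\sqrt n,\hat W_2)$ gives $\hat\lambda$, and the robust Cragg--Donald F-statistic is
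\[
\hat F_{CD}=\hat\lambda/k .
\]
For $p=1$ this is the robust F-statistic $\hat F_r$.

\section{The Maximal Effective F-Statistic}\label{sec:max}

The linear GMM estimator with weight matrix $\Omega$ is $\hat\beta_\Omega=(\Gamma'\Omega\Gamma)^{-1}\Gamma'\Omega\gamma$. Its Nagar (1959) bias $b_\Omega$ is the mean of the second-order term in the expansion of $\hat\beta_\Omega-\beta$ in powers of $(\xi,V)$. Define
\[
\mu^2(\Omega,C)=\min_{\delta\ne0}\frac{\delta'C'\Omega C\delta}{\delta'T(\Omega)\delta},
\qquad
\mu_*^2=\max_{\Omega\succeq0,\;\Omega\neq0}\mu^2(\Omega,C).
\]
For $p=1$, $\mu^2(\Omega,C)$ is the concentration parameter of Windmeijer (2023). For $\Omega=Q_{zz}^{-1}$ it is the minimum eigenvalue used by Lewis and Mertens (2025). We call the sample version of $\mu_*^2$ the \emph{maximal effective F-statistic}, $\hat F_{\max}$. It can be computed by bisection on $s$, since $C'\Omega C\succeq sT(\Omega)$ is a linear matrix inequality in $\Omega$.

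\begin{lem}\label{lem:basic}
Let Assumption \ref{as:weak} hold.
\begin{enumerate}
\item[(i)] If $\mu(\Omega,C)>0$, then $\{b_\Omega'T(\Omega)b_\Omega/\tr(\Omega\Var\xi)\}^{1/2}\le\sqrt p/\mu^2(\Omega,C)$.
\item[(ii)] If $C$ has rank $p$, then $\mu_*^2$ is attained by a weight matrix of rank $p$. For $p=1$, $\mu_*^2=\lambda$ and the maximizer is proportional to $W_2^{-1}CC'W_2^{-1}$.
\item[(iii)] $\mu_*^2=\min_{A\succeq0,\,A\ne0}\maxev\{M(A)^{-1}CAC'\}$.
\item[(iv)] $|\mu(\Omega,C+\Delta)-\mu(\Omega,C)|\le\|\Delta\|_W$ for all $\Omega$ and $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

Part (i) is a simple form of the bounds in the papers just cited, and the denominator is their benchmark. By part (ii), for $p=1$ we have $\hat F_{\max}=k\hat F_r$, and the maximizing weight matrix gives the GMMf estimator $\Gamma'W_2^{-1}\gamma/\Gamma'W_2^{-1}\Gamma$. By part (iv), a test of $\mu_*\le\mu_0$ has asymptotic level $\alpha$ if it rejects when $\hat F_{\max}^{1/2}-\mu_0$ exceeds the upper $\alpha$ quantile of the $\chi_{kp}$ distribution.

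Restricting the minimum in part (iii) to $A=\delta\delta'$ gives exactly (\ref{eq:lambda}). Hence $\mu_*^2\le\lambda$, and the search for the best weight matrix is dual to the relaxation of the Cragg--Donald problem that drops the rank constraint on $A$. The question is how much this relaxation loses.

\section{The Robust Cragg--Donald Statistic as a Test for Weak Instruments}\label{sec:cd}

\begin{thm}\label{thm:equiv}
Under Assumptions \ref{as:weak} and \ref{as:ind},
\[
\frac{\lambda}{2\pi kp}\le\mu_*^2\le\lambda .
\]
For $p=2$, the factor $2\pi kp$ cannot be replaced by any number below $2(k-1)$.
\end{thm}
\begin{proof}
See Appendix \ref{app:equiv}, and Section \ref{sec:sharp} for the last statement.
\end{proof}

For given $k$ and $p$, some linear GMM estimator therefore has a large concentration parameter if and only if $\lambda$ is large, however extreme the heteroskedasticity. By Lemma \ref{lem:basic}(i), its Nagar bias is at most $2\pi p^{3/2}/(\lambda/k)$ times the benchmark.

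\subsection{Nagar Bias of Individual Coefficients}

The benchmark in Lemma \ref{lem:basic}(i) changes with the estimator, and it aggregates over coefficients. With independent observations we can do without it, and compare the bias of each coefficient with its own standard deviation.

Let $L$ be a $p\times k$ matrix with $LC=I_p$. The IV estimator $\hat\beta_L$ with composite instruments $ZL'$ is the GMM estimator with $\Omega=L'L$, and
\[
\hat\beta_L-\beta=(I_p+LV)^{-1}L\xi=L\xi-LVL\xi+\cdots .
\]
Its Nagar bias is $b_L=-\E[LVL\xi]$, and its first-order variance is $\Var(L\xi)$. If $k=p$, then $L=C^{-1}$ and $\hat\beta_L$ is the usual IV estimator.

\begin{thm}\label{thm:nagar}
Let Assumptions \ref{as:weak} and \ref{as:ind} hold, with $p\ge2$ and $\lambda>0$. Let $L$ minimize $\Var\{\tr(LV)\}$ subject to $LC=I_p$. Then, for every $a\in\mathbb R^p$,
\begin{equation}\label{eq:nagar}
(a'b_L)^2\le\frac{p^2(k+1)}{4\lambda}\,\Var(a'L\xi).
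\end{equation}
For $p=2$, no choice of $L$ as a function of $(C,W_2)$ allows $k+1$ to be replaced by a number below $k$. For $k=p=2$, the constant $k+1=3$ is the best possible.
\end{thm}
\begin{proof}
See Appendix \ref{app:nagar}, and Section \ref{sec:sharp} for the last two statements.
\end{proof}

For $p=1$ the same rule selects the population GMMf instrument, with $L'$ proportional to $W_2^{-1}C$, and (\ref{eq:nagar}) holds with the factor $1/\lambda$.

\subsection{Null Hypothesis and Testing Procedure}

The null hypothesis of weak instruments is $H_0:\lambda\le\lambda_0$. If $\delta_0$ attains the minimum in (\ref{eq:lambda}), then $\hat\lambda$ is at most the sample objective function at $\delta_0$. The latter converges in distribution to the noncentral $\chi^2_k(\lambda)$. As in Stock and Yogo (2005), this gives a test with asymptotic level $\alpha$. For $p\geq2$ the procedure is as follows.
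\begin{enumerate}
\item Choose a tolerance $\tau$ for the ratio of squared Nagar bias to variance, and set $\lambda_0=p^2(k+1)/(4\tau)$.
\item Compute $\hat F_{CD}$.
\item Reject $H_0$ if $\hat F_{CD}$ exceeds the upper $\alpha$ quantile of $\chi^2_k(\lambda_0)/k$.
\end{enumerate}
Whenever the ratio exceeds $\tau$ for some linear combination, Theorem \ref{thm:nagar} implies that $H_0$ is true. Table \ref{tab:cv} gives the critical values for just-identified models.

\begin{table}[ht]
\centering
\caption{Critical values for $\hat F_{CD}$, $k=p$, $\tau=0.10$, $\alpha=0.05$}\label{tab:cv}
\begin{tabular}{lcccc}
\hline
$p$ & 1 & 2 & 3 & 4\\
\hline
$\lambda_0$ & 10 & 30 & 90 & 200\\
Critical value & 23.1 & 25.9 & 42.0 & 63.1\\
\hline
\end{tabular}
\end{table}

\section{Exact Bias}\label{sec:exact}

The results so far use the Nagar approximation, and for $k>p$ their weight matrices depend on the unknown $C$. We now remove both features. First, the IV estimator has an exact representation as an unbiased numerator over a common denominator close to one.

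\begin{lem}\label{lem:ratio}
Let Assumptions \ref{as:weak} and \ref{as:ind} hold, and let $\Omega$ have rank $p$ with $\mu=\mu(\Omega,C)>0$. Then $\hat\beta_\Omega-\beta=N/D$, where the vector $N$ and the scalar $D$ satisfy
\[
\E N=0,\qquad \E D=1,\qquad \Var D\le(1+\mu^{-2})^p-1 .
\]
\end{lem}
\begin{proof}
See Appendix \ref{app:ratio}.
\end{proof}

Since $D$ can be near zero, a small modification is needed to obtain finite moments. Let $R^*$ be an independent draw of the noise $[\psi\;V]$ in (\ref{eq:limit}), and let $\E^*$ denote expectation over $R^*$. For a polynomial $f$, define the real polynomial $f^\flat(R)=\E^*f(R+\mathrm i\sqrt2R^*)$, where $\mathrm i^2=-1$. Monomials of positive degree in a circular complex normal vector have mean zero, so
\begin{equation}\label{eq:flat}
\E^*f^\flat(R_0+\sqrt2R^*)=f(R_0)\quad\text{for every }R_0 .
\end{equation}
For $k=p$, let $f_0=(\det\Gamma)^\flat$ and $f_1=(\adj(\Gamma)\gamma)^\flat$, and define
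\begin{equation}\label{eq:fuller}
\tilde\beta=\frac{\E^*[f_0(R+R^*)f_1(R+R^*)]}{\E^*[f_0(R+R^*)^2]} .
\end{equation}
For $p=1$ this is the estimator of Fuller (1977) with constant one. Under Assumption \ref{as:ind} the operation $\flat$ can be omitted, since every minor is affine in each $g_j$ of (\ref{eq:rankone}).

For $k>p$, we split the data as in Angrist and Krueger (1995) and Andrews and Armstrong (2017). The matrices $R^a=R+R^*$ and $R^b=R-R^*$ are independent, with the mean of $R$ and covariance $2W$. They correspond to two halves of the sample. Let $\hat\Omega=\hat L'\hat L$, with $\hat L$ of size $p\times k$, be a measurable choice of rank-$p$ maximizer of $\mu(\Omega,\Gamma^a)$. We define $\tilde\beta$ by applying (\ref{eq:fuller}) to $\hat LR^b$, using its covariance given $\hat L$.

\begin{thm}\label{thm:exact}
Under Assumption \ref{as:weak}, $\tilde\beta$ has finite moments of all orders. There is a constant $K_p$, depending only on $p$, such that for all $\beta$, $W$, $a\in\mathbb R^p$ and $C$ of rank $p$,
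\[
\{\E\,a'(\tilde\beta-\beta)\}^2\le\frac{K_p+32kp}{\mu_*^2}\;\E\{a'(\tilde\beta-\beta)\}^2 .
\]
If Assumption \ref{as:ind} also holds, the factor on the right is at most $2\pi kp(K_p+32kp)/\lambda$.
\end{thm}
\begin{proof}
See Appendix \ref{app:exact}.
\end{proof}

The ratio is not made small by inflating the variance of the IV estimator. Under Assumption \ref{as:ind}, inequality (\ref{eq:close}) in the proof shows that the error of (\ref{eq:fuller}) differs from the numerator $a'N$ of Lemma \ref{lem:ratio} by $O(1/\mu_*)$ standard deviations of $a'N$. We have not tried to make $K_p$ small. The theorem establishes a uniform rate, and the numerical critical values come from Theorem \ref{thm:nagar}.

\section{Grouped-Data and Clustered Designs}\label{sec:designs}

Let $d(\theta)=(\cos\theta,\sin\theta)'$, and let $\Rot(\phi)$ be the rotation of the plane through $\phi$. All designs in this section have $p=2$.

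\subsection{Sharpness}\label{sec:sharp}

Let the instruments be indicators of $k$ groups. Row $j$ of $V$ is $g_jd(\theta_j)'$ and row $j$ of $C$ is $d(\theta_j+\phi)'$, where $\theta_j=\pi j/k$ and $0<\phi\le\pi/2$. Taking $\delta=d(\theta)$ in the second form of (\ref{eq:lambda}),
\[
\lambda=\min_\theta\sum_{j=1}^k\{\cos\phi+\sin\phi\tan(\theta-\theta_j)\}^2 .
\]
With $x=-\cot(k\theta+k\pi/2)$, we have $\sum_j\tan(\theta-\theta_j)=kx$ and, by differentiation, $\sum_j\sec^2(\theta-\theta_j)=k^2(1+x^2)$. Minimizing over $x$ gives
\[
\lambda=(k-1)(\cos^2\phi+k\sin^2\phi).
\]
Lemma \ref{lem:basic}(iii) with $A=I_2$ gives $\mu_*^2\le k/2$. Hence $\lambda/\mu_*^2\ge2(k-1)$ at $\phi=\pi/2$.

Next, $\sum_jV_j=C\Rot(\phi)$, so every $L$ with $LC=I_2$ has $\sum_j\tr(LV_j)=2\cos\phi$. Therefore $\Var\{\tr(LV)\}\ge4\cos^2\phi/k$. For $k\ge3$ and $\cos^2\phi=k/(2k-2)$, this gives $\lambda\Var\{\tr(LV)\}\ge k$.

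For $k=2$, take instead $C=I_2$, $z_i\sim N(0,I_2)$, and first-stage errors $\pm\Rot(\pi/6)z_i$ with random signs. For $|\delta|=1$ we have $M(\delta\delta')=I_2+2ww'$, with $w=\Rot(-\pi/6)\delta$. So $\lambda=1-\frac23\cos^2(\pi/6)=\frac12$, while $\Var(\tr V)=8\cos^2(\pi/6)=6$. The product is $3$.

In these designs $W_2$ is singular. Adding $\epsilon I$ to it preserves Assumption \ref{as:ind}, lowers $\mu_*^2$ and raises $\Var\{\tr(LV)\}$. By compactness in (\ref{eq:lambda}), $\lambda$ tends to the stated value as $\epsilon\to0$. Finally, Step 1 of Appendix \ref{app:nagar} shows that $\Var\{\tr(LV)\}$ is the supremum of the ratio of squared Nagar bias to variance. This proves the sharpness statements in Theorems \ref{thm:equiv} and \ref{thm:nagar}.

\subsection{Clustering}\label{sec:cluster}

Let $k=2$, and let each cluster contain one member of each of two groups. The two members share a shock, which enters the second regressor of one and, with the opposite sign, the first regressor of the other. With small idiosyncratic errors added,
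\[
V=gJ+\epsilon E,\qquad \psi=\epsilon e,\qquad C=\sqrt\epsilon\,I_2,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $g$ and the entries of $E$ and $e$ are independent standard normal. For $|\delta|=1$, $M(\delta\delta')=J\delta\delta'J'+\epsilon^2I_2$ and $\delta'J\delta=0$. Together with Lemma \ref{lem:basic}(iii) at $A=I_2$, this gives
\[
\lambda=1/\epsilon,\qquad\mu_*^2\le\epsilon .
\]
For $a=\beta$ of unit length, the ratio of squared Nagar bias to variance is $(1-\epsilon^2)^2/(2\epsilon^3)$. Moreover, as $\epsilon\to0$,
\[
\Gamma^{-1}\gamma=(gJ+\sqrt\epsilon I_2+\epsilon E)^{-1}(\sqrt\epsilon\beta+\epsilon e)\overset{p}{\to}0
\]
for every $\beta$, and zero is the probability limit of OLS here. Without Assumption \ref{as:ind}, Theorems \ref{thm:equiv} and \ref{thm:nagar} therefore fail for any choice of constants.

\subsection{The Kleibergen--Paap Statistic}

For $k=p$, the Kleibergen--Paap statistic has the limit $(h'\Gamma\delta)^2/h'M(\delta\delta')h$. Here $h$ and $\delta$ correspond to the smallest singular value of $\Gamma$, after normalization by $Q_{zz}$ and the marginal covariance of the first-stage errors.

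Take three equal groups, with indicators of the first two as instruments. Let the two first-stage errors be independent, with variances $(1,\epsilon^4)$, $(\epsilon^4,\epsilon^4)$ and $(\epsilon^4,1)$ in the three groups. Both normalizing matrices are then multiples of $I_2$. Up to a common scale, let $C=\operatorname{diag}(0,\epsilon)$, so that $\Gamma=\operatorname{diag}(g,\epsilon)+O_p(\epsilon^2)$ with $g$ standard normal. Both singular vectors equal $(0,1)'+O_p(\epsilon^2)$, up to sign. The numerator of the statistic is $\epsilon^2(1+o_p(1))$ and the denominator is $O_p(\epsilon^4)$. The statistic diverges as $\epsilon\to0$, although $\lambda=0$.

\subsection{Wald Test Size}

Take two groups with an ideal first stage: $C=rI_2$, and $V$ has independent standard normal entries. Let
\[
\xi=V(0,2)'+(g_2/r,\;rg_0)',
\]
with $g_0$ and $g_2$ standard normal and independent of each other and of $V$. Assumption \ref{as:ind} holds. As $r\to\infty$, the IV estimator satisfies $\hat\beta-\beta\to(0,g_0)'$. The robust Wald statistic for the true $\beta$ is $\xi'S^{-1}\xi$, where
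\[
S=|(0,2)'-(\hat\beta-\beta)|^2I_2+\operatorname{diag}(r^{-2},r^2)
\]
is the variance of $\psi-Vb$ evaluated at $b=\hat\beta$. With $g_1$ the $(1,2)$ entry of $V$, the statistic converges to
\[
\frac{4g_1^2}{(2-g_0)^2}+g_0^2 .
\]
The nominal 5\% test rejects when $|g_1|>|1-g_0/2|\{(5.991-g_0^2)_+\}^{1/2}$. This has probability about $0.13$. The lower sum over the cells of $g_0\geq0$ with left endpoints $0,\frac14,\ldots,\frac74$ already exceeds $0.10$.

Any consistent test based on the first stage alone declares these instruments strong for large $r$. No such test can therefore guarantee a Wald size of at most 10\% under arbitrary heteroskedasticity.

\section{Considerations for Practice}

With independent observations and $k=p$, $\hat F_{CD}$ can be reported with the usual IV estimates and compared with Table \ref{tab:cv}. The minimum in (\ref{eq:lambda}) must be the global one, since a local minimum overstates instrument strength.

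With $k>p$, a large $\hat F_{CD}$ shows that good composite instruments exist. It does not show that 2SLS uses them, as the designs of Andrews (2018) demonstrate already for $p=1$. The test of Lewis and Mertens (2025) is the one for 2SLS. If the composite instruments are estimated on one half of the sample, the other half is a just-identified model to which Table \ref{tab:cv} applies directly.

With clustered or serially correlated data, $\hat F_{\max}$ should replace $\hat F_{CD}$, since Lemma \ref{lem:basic} and the first bound of Theorem \ref{thm:exact} hold for every $W$. In all cases these tests concern bias, and they do not justify the Wald test.

\section{Concluding Remarks}

With one endogenous regressor, the robust rank statistic measures the best attainable instrument strength under any error covariance. We have shown that, up to a factor depending only on the dimensions, it continues to do so with several regressors if the observations are independent, and that it does not under clustering. For two regressors, the dependence of Theorems \ref{thm:equiv} and \ref{thm:nagar} on the number of instruments has the right order. We do not know the best dependence on $p$, and in particular whether $kp$ in Theorem \ref{thm:equiv} can be reduced to a constant multiple of $k$.

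\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:basic}}\label{app:basic}

(i) Premultiplying the data by $\Omega^{1/2}$ and reparametrizing $\beta$, we may take $\Omega=I_k$ and $T(\Omega)=I_p$. Then $C^+=(C'C)^{-1}C'$ has operator norm $1/\mu$. With $P=CC^+$,
\[
b_\Omega=\E\big[(C'C)^{-1}V'(I-P)\xi-C^+(PV)C^+(P\xi)\big].
\]
Writing $\|\cdot\|_F$ for the Frobenius norm, the Cauchy--Schwarz inequality gives
\[
\mu^2|b_\Omega|\le\E\big[\|(I-P)V\|_F|(I-P)\xi|+\|PV\|_F|P\xi|\big]\le\E\big[\|V\|_F|\xi|\big]\le(p\,\E|\xi|^2)^{1/2}.
\]

(ii) The maximum exists by continuity on the compact set $\{\Omega\succeq0:\tr\Omega=1\}$, and is positive. Given a maximizer $\Omega$, the matrix $\Omega_1=\Omega C(C'\Omega C)^{-1}C'\Omega$ has rank $p$. It satisfies $C'\Omega_1C=C'\Omega C$ and $\Omega_1\preceq\Omega$, so it is also a maximizer. For $p=1$, $C'\Omega C\le(C'W_2^{-1}C)\tr(\Omega W_2)$, with equality only for the stated $\Omega$.

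(iii) For $s\ge0$, consider the bilinear form
\[
\tr\{A(C'\Omega C-sT(\Omega))\}=\tr\{\Omega(CAC'-sM(A))\}
\]
on pairs of positive semidefinite matrices of trace one. The value $\max_\Omega\min_A$ is positive if and only if $s<\mu_*^2$. The value $\min_A\max_\Omega$ is positive if and only if $s$ is below the right side of (iii). The two values agree by the minimax theorem.

(iv) Write $\Delta=V(t)$ with $|t|=\|\Delta\|_W$. For every $\delta$,
\begin{equation}\label{eq:lip}
|\Omega^{1/2}V(t)\delta|^2\le|t|^2\sum_j|\Omega^{1/2}V_j\delta|^2=|t|^2\,\delta'T(\Omega)\delta .
\end{equation}
The claim follows from the triangle inequality. \qed

\subsection{Proof of Theorem \ref{thm:equiv}}\label{app:equiv}

The upper bound was shown in Section \ref{sec:max}. For the lower bound, let $A$ attain the minimum in Lemma \ref{lem:basic}(iii), and change the basis of the instruments so that $M(A)=I_k$. Then $CAC'\preceq\mu_*^2I_k$, and this matrix has rank at most $p$. Hence
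\begin{equation}\label{eq:trace}
\tr(CAC')\le p\mu_*^2 .
\end{equation}

Draw $\delta\sim N(0,A)$. Terms of (\ref{eq:rankone}) with $v_j'Av_j=0$ contribute neither to $M(A)$ nor, almost surely, to $M(\delta\delta')$, and we omit them. We rescale the remaining pairs $(z_j,v_j)$, keeping $z_jv_j'$ fixed, so that $v_j'Av_j=1$. Then each $x_j=v_j'\delta$ is standard normal, and
\[
\sum_jz_jz_j'=I_k,\qquad M_\delta:=M(\delta\delta')=\sum_jx_j^2z_jz_j' .
\]
Set $\epsilon=1/(k\sqrt{2\pi})$. For a matrix $U$ with $U'U=I$ and a positive definite $G$, we have $(U'GU)^{-1}\preceq U'G^{-1}U$. Applying this to the matrix with rows $z_j'$ gives
\[
(M_\delta+\epsilon^2I_k)^{-1}\preceq H:=\sum_j\frac{z_jz_j'}{x_j^2+\epsilon^2}.
\]
Bounding the normal density by its maximum,
\[
\E\frac1{x_j^2+\epsilon^2}\le\frac{1}{\sqrt{2\pi}}\cdot\frac\pi\epsilon=\pi k .
\]

Let $s=\epsilon^2\tr H$ and $q=\delta'C'HC\delta$. Since $\sum_j|z_j|^2=k$, we have $\E s\le\epsilon^2\pi k^2=\frac12$. Write $z_j'C\delta=\alpha_jx_j+\eta_j$, where $\eta_j$ is a centered normal variable independent of $x_j$. Then
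\[
\E\frac{(z_j'C\delta)^2}{x_j^2+\epsilon^2}\le\alpha_j^2+\pi k\Var\eta_j\le\pi k\,z_j'CAC'z_j .
\]
Summing over $j$ and using (\ref{eq:trace}) gives $\E q\le\pi kp\mu_*^2$.

Fix $\Lambda>2\pi kp\mu_*^2$. Then $\E[q/\Lambda+s]<1$, so $q/\Lambda+s<1$ for some $\delta\ne0$. For this $\delta$, every eigenvalue $\sigma$ of $M_\delta$ satisfies $\epsilon^2/(\sigma+\epsilon^2)\le s$, that is, $\sigma\ge(1-s)(\sigma+\epsilon^2)$. Therefore $M_\delta^{-1}\preceq H/(1-s)$, and
\[
\lambda\le\delta'C'M_\delta^{-1}C\delta\le\frac q{1-s}<\Lambda .
\]
Letting $\Lambda$ decrease to $2\pi kp\mu_*^2$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:nagar}}\label{app:nagar}

\emph{Step 1. Reduction to the first stage.} By (\ref{eq:rankone}), for any $L$ with $LC=I_p$,
\[
a'b_L=-\sum_j(a'Lz_j)u_j\,(v_j'Lz_j),\qquad \Var(a'L\xi)=\sum_j(a'Lz_j)^2u_j^2 .
\]
Also $\Var\{\tr(LV)\}=\sum_j(v_j'Lz_j)^2$. The Cauchy--Schwarz inequality gives
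\[
(a'b_L)^2\le\Var\{\tr(LV)\}\,\Var(a'L\xi).
\]
To obtain equality, choose $a$ with $a'Lz_j\ne0$ whenever $Lz_j\neq0$, and set $u_j=v_j'Lz_j/a'Lz_j$ for those $j$. An arbitrarily small independent homoskedastic addition to the structural error then makes $W$ positive definite.

It remains to prove that $\sigma^2:=\Var\{\tr(LV)\}\le p^2(k+1)/(4\lambda)$ for the minimizing $L$. Let $t_j=\tr(LV_j)/\sigma$, so that $|t|=1$.

\medskip
\emph{Step 2. The case $k=p=2$.} For $s\in\mathbb R^m$ write
\[
f(s)=\det(I_2-LV(s))=1-\sigma t's+s'Gs ,
\]
with $G$ symmetric. By (\ref{eq:lambda}) and continuity, $f(s)\ge0$ for $|s|^2\le\lambda$. The diagonal of $G$ is zero, because each $V_j$ has rank at most one. The determinant is a quadratic form of signature $(2,2)$, so $G$ has at most two negative eigenvalues.

Let $q=t'Gt$. If $q\le0$, then $f(\sqrt\lambda\,t)\ge0$ gives $\sigma^2\lambda\le1$. If $q>0$, the compression of $G$ to $t^\perp$ has trace $-q$ and at most two negative eigenvalues. So there is a unit vector $w\perp t$ with $w'Gw\le-q/2$, and we choose its sign so that $t'Gw\le0$. At $s=\sqrt{\lambda/3}\,t+\sqrt{2\lambda/3}\,w$ we have $s'Gs\le0$, and $f(s)\geq0$ gives $\sigma^2\lambda\le3$.

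\medskip
\emph{Step 3. Reduction to an eigenvalue when $k\ge3$.} The first-order condition for $L$ is $\tr(L_1V(t))=0$ for all $L_1$ with $L_1C=0$. The columns of $V(t)$ therefore lie in the range of $C$, and
\[
V(t)=CB,\qquad B=LV(t),\qquad \tr B=\sigma .
\]
It suffices to show that every eigenvalue $\kappa$ of $B$ satisfies
\begin{equation}\label{eq:eig}
(\operatorname{Re}\kappa)^2\lambda\le(k+1)/4 .
\end{equation}
If $\kappa\neq0$ is real with eigenvector $\delta$, then $C\delta=V(t/\kappa)\delta$. Hence $\kappa^2\lambda\le1\le(k+1)/4$.

If $\kappa=\rho e^{\mathrm i\phi}$ is not real, there is a real $p\times2$ matrix $U$ of rank two with $BU=\rho U\Rot(\phi)$. Write $V(s)U=[G_1s\;\;G_2s]$, where $G_1$ and $G_2$ are $k\times m$, and change the basis of the instruments so that $G_1G_1'=I_k$. By (\ref{eq:rankone}), $G_2G_1'$ is a linear combination of the matrices $z_jz_j'$, and so is symmetric.

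Since $m\geq kp>k$, we can choose a unit vector $w$ with $G_1w=0$ such that $t$ lies in the range of $O=[G_1'\;\;w]$. The $k+1$ columns of $O$ are orthonormal, $G_1O=[I_k\;\;0]$, and
\[
G_2O=G_1O\,H,\qquad H=\begin{pmatrix}G_2G_1'&G_2w\\w'G_2'&0\end{pmatrix}.
\]
The matrix $H$ is symmetric. Applying $O$ to its eigenvectors gives an orthonormal basis $o_1,\ldots,o_{k+1}$ of the range of $O$ in which $G_2o_j$ is a multiple of $G_1o_j$. (This is a variant of the decomposition of $2\times N$ separable states in Kraus et al., 2000.) Thus $V(o_j)U=\zeta_jd(\theta_j)'$ for some vectors $\zeta_j$ and angles $\theta_j$.

Write $t=\sum_jc_jo_j$, so that $\sum_jc_j^2=1$. For $\delta=Ud(\theta)$ with all $\cos(\theta-\theta_j)\neq0$,
\[
\rho\,C\delta=V(t)Ud(\theta-\phi)=\sum_jc_j\zeta_j\cos(\theta-\theta_j-\phi)=V\Big(\sum_js_jo_j\Big)\delta,
\]
where $s_j=c_j\{\cos\phi+\sin\phi\tan(\theta-\theta_j)\}$. By (\ref{eq:lambda}), for all such $\theta$,
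\begin{equation}\label{eq:tan}
\rho^2\lambda\le\sum_{j=1}^{k+1}c_j^2\{\cos\phi+\sin\phi\tan(\theta-\theta_j)\}^2 .
\end{equation}

\medskip
\emph{Step 4. Averaging over $\theta$.} Let $\ell\le k+1$ be the number of distinct $\theta_j$ modulo $\pi$, and let $F(\theta)$ be the sum of $\tan(\theta-\theta_j)$ over these distinct values. Fix $x\in\mathbb R$. The function $F$ is rational of degree $\ell$ in $e^{2\mathrm i\theta}$, and increases from $-\infty$ to $\infty$ between consecutive real poles. So $F=\ell x$ has exactly $\ell$ solutions $\vartheta_1,\ldots,\vartheta_\ell$ modulo $\pi$, all real and simple. Partial fractions give
\begin{equation}\label{eq:pf}
\frac1{F(\theta)-\ell x}=w_0+\sum_{i=1}^\ell w_i\cot(\theta-\vartheta_i),\qquad w_i=\frac1{F'(\vartheta_i)}>0,
\end{equation}
with $w_0$ real. As $\theta\to\mathrm i\infty$, each tangent tends to $\mathrm i$ and each cotangent to $-\mathrm i$. Hence
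\[
w_0=-\frac{x}{\ell(1+x^2)},\qquad\sum_{i=1}^\ell w_i=\frac1{\ell(1+x^2)} .
\]
At $\theta=\theta_j+\pi/2$, the left side of (\ref{eq:pf}) has value $0$ and derivative $-1$. Therefore
\[
\sum_{i=1}^\ell w_i\tan(\vartheta_i-\theta_j)=-w_0,\qquad\sum_{i=1}^\ell w_i\sec^2(\vartheta_i-\theta_j)=1 .
\]
Let $\vartheta$ equal $\vartheta_i$ with probability $\ell(1+x^2)w_i$. For every $j$ we then have
\[
\E\tan(\vartheta-\theta_j)=x,\qquad\E\tan^2(\vartheta-\theta_j)=\ell(1+x^2)-1 .
\]
Averaging (\ref{eq:tan}) over $\vartheta$, with $x=-\cot\phi/\ell$, gives
\[
\rho^2\lambda\le(\ell-1)\Big(1-\frac{\ell-1}{\ell}\cos^2\phi\Big).
\]
With $\omega=(\ell-1)\cos^2\phi$, it follows that $(\rho\cos\phi)^2\lambda\le\omega(1-\omega/\ell)\le\ell/4$. This proves (\ref{eq:eig}). \qed

\subsection{Proof of Lemma \ref{lem:ratio}}\label{app:ratio}

Write $\Omega=L'L$ with $L$ of size $p\times k$, and let
\[
\tilde V=LV(LC)^{-1}=\sum_jg_j\tilde z_j\tilde v_j' .
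\]
By the definition of $\mu$, $\sum_j|\tilde z_j|^2\tilde v_j\tilde v_j'=\E[\tilde V'\tilde V]\preceq\mu^{-2}I_p$. Take $D=\det(I_p+\tilde V)$ and $N=(LC)^{-1}\adj(I_p+\tilde V)L\xi$. These are linear combinations of $p\times p$ minors of $[L\xi\;\;I_p+\tilde V]$. Each $g_j$ multiplies a matrix of rank at most one, so $D$ and $N$ are affine in each $g_j$. Their means are therefore their values at $g=0$.

For a set $S$ of indices, let $\tilde Z_S$ and $\tilde V_S$ have columns $\tilde z_j$ and $\tilde v_j$, $j\in S$. Then $D=\sum_S\det(\tilde V_S'\tilde Z_S)\prod_{j\in S}g_j$. By the Cauchy--Schwarz and Hadamard inequalities,
\[
\E D^2=\sum_S\det(\tilde V_S'\tilde Z_S)^2\le\sum_S\det(\tilde V_S'\tilde V_S)\prod_{j\in S}|\tilde z_j|^2
=\det\Big(I_p+\sum_j|\tilde z_j|^2\tilde v_j\tilde v_j'\Big),
\]
which is at most $(1+\mu^{-2})^p$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}

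\emph{Moments.} The denominator of (\ref{eq:fuller}) is at least the squared norm of the degree-$p$ Hermite component of $f_0(R+R^*)$. This is positive and does not depend on $R$. For $k>p$, $\tilde\beta$ depends on $\hat L$ only through its row space, so we may give $\hat L$ orthonormal rows. By compactness the lower bound is then uniform in $\hat L$. Hence $|\tilde\beta|$ is bounded by a polynomial in the norm of a normal vector, and has all moments.

\medskip
\emph{The case $k=p$.} Below, $K$ denotes constants that depend only on $p$. Squared bias never exceeds mean squared error, so we may assume $\mu_*\ge1$. Write $R=R(g)$ as an affine function of a standard normal vector $g$ of dimension $p(p+1)$. Define the following polynomials in $g$, of degree at most $p$:
\[
D=\frac{f_0(R(g))}{\det C},\qquad Q=D-1,\qquad N_a=\frac{a'\{f_1(R(g))-\beta f_0(R(g))\}}{\det C}.
\]
By (\ref{eq:flat}), $\E Q(\sqrt2g)=\E N_a(\sqrt2g)=0$.

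For polynomials $f$ and $\tilde f$, let $\langle f,\tilde f\rangle_g=\E^*[f(g+g^*)\tilde f(g+g^*)]$, with $g^*$ an independent copy of $g$. Let $\|\cdot\|_g$ be the corresponding norm, and $s_g(f)$ the standard deviation of $f(g+g^*)$ given $g$. Put
\[
e=a'(\tilde\beta-\beta)=\frac{\langle D,N_a\rangle_g}{\|D\|_g^2},\qquad e_0=\langle1,N_a\rangle_g .
\]
Then $\E e_0=0$. Expanding the square shows that $\big\|D/\|D\|_g^2-1\big\|_g=\|Q\|_g/\|D\|_g$. Hence
\begin{equation}\label{eq:diff}
|e-e_0|\le\|N_a\|_g\|Q\|_g/\|D\|_g .
\end{equation}

We bound the three factors using the finite dimension of the space of polynomials. Let $h=(1+|g|)^p$. Translation by $\pm g$ has norm at most $Kh$ on this space, and on its quotient by the constants, where $s_0$ is a norm. So
\[
\|f\|_g\le Kh\|f\|_0,\qquad s_0(f)\le Kh\,s_g(f).
\]

First, the linear map from $N_a$ to the polynomial $e_0$ preserves leading terms and is thus invertible. Therefore $\|N_a\|_g\le Kh(\E e_0^2)^{1/2}$.

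Second, let $\Omega$ be a maximizer of rank $p$. By (\ref{eq:lip}), the matrix $\Omega^{1/2}V(g)(\Omega^{1/2}C)^{-1}$ has operator norm at most $|g|/\mu_*$. Hence
\[
|\det\Gamma/\det C-1|\le(1+|g|/\mu_*)^p-1\le h/\mu_* .
\]
The operation $\flat$ acts on polynomials in $g$ as a fixed linear map that preserves constants. So $\|Q\|_0\le K/\mu_*$ and $\|Q\|_g\le Kh/\mu_*$.

Third, $s_0$ is a norm on the subspace $\{f:\E f(\sqrt2g)=0\}$, which contains $Q$. Thus $\|Q\|_g\le Kh^2s_g(Q)$. If $\|Q\|_g\le\frac12$, then $\|D\|_g\ge\frac12$. Otherwise $\|D\|_g\ge s_g(Q)\ge1/(2Kh^2)$. In both cases $1/\|D\|_g\le Kh^2$.

Substituting these bounds in (\ref{eq:diff}) and taking expectations gives
\begin{equation}\label{eq:close}
\E(e-e_0)^2\le K\mu_*^{-2}\,\E e_0^2 .
\end{equation}
Under Assumption \ref{as:ind}, $e_0$ equals $a'N$ of Lemma \ref{lem:ratio}. If $\mu_*^2\ge4K$, then (\ref{eq:close}) gives $\E e_0^2\le4\E e^2$, and so
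\begin{equation}\label{eq:just}
(\E e)^2\le\E(e-e_0)^2\le4K\mu_*^{-2}\,\E e^2 .
\end{equation}
If $\mu_*^2<4K$, the bound $(\E e)^2\le4K\mu_*^{-2}\E e^2$ holds trivially.

\medskip
\emph{The case $k>p$.} Given $R^a$, the matrix $\hat LR^b$ follows a just-identified model. Its maximal concentration parameter is at least $\mu^2(\hat\Omega,C)/2$. By (\ref{eq:just}),
\[
\{\E(e\mid R^a)\}^2\le r\,\E(e^2\mid R^a),\qquad r=\min\{1,\,8K/\mu^2(\hat\Omega,C)\}.
\]
The Cauchy--Schwarz inequality then gives $(\E e)^2\le\E r\cdot\E e^2$.

Let $V^a=\Gamma^a-C$, so that $\E\|V^a\|_W^2=2kp$. Applying Lemma \ref{lem:basic}(iv) twice, and using the optimality of $\hat\Omega$ at $\Gamma^a$,
\[
\mu(\hat\Omega,C)\ge\mu_*-2\|V^a\|_W .
\]
By Markov's inequality, the right side is at least $\mu_*/2$ outside an event of probability at most $32kp/\mu_*^2$. Hence $\E r\le(32K+32kp)/\mu_*^2$. The last statement of the theorem follows from Theorem \ref{thm:equiv}. \qed

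\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Ambrus, G. (2009): \emph{Analytic and Probabilistic Problems in Discrete Geometry}, PhD thesis, University College London, arXiv:1907.05379.

Andrews, I. (2018): ``Valid Two-Step Identification-Robust Confidence Sets for GMM,'' \emph{Review of Economics and Statistics}, 100, 337--348.

Andrews, I. and T. B. Armstrong (2017): ``Unbiased Instrumental Variables Estimation under Known First-Stage Sign,'' \emph{Quantitative Economics}, 8, 479--503.

Andrews, I., J. H. Stock and L. Sun (2019): ``Weak Instruments in Instrumental Variables Regression: Theory and Practice,'' \emph{Annual Review of Economics}, 11, 727--753.

Angrist, J. D. and A. B. Krueger (1995): ``Split-Sample Instrumental Variables Estimates of the Return to Schooling,'' \emph{Journal of Business \& Economic Statistics}, 13, 225--235.

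Baum, C. F., M. E. Schaffer and S. Stillman (2007): ``Enhanced Routines for Instrumental Variables/Generalized Method of Moments Estimation and Testing,'' \emph{Stata Journal}, 7, 465--506.

Cragg, J. G. and S. G. Donald (1997): ``Inferring the Rank of a Matrix,'' \emph{Journal of Econometrics}, 76, 223--250.

Fuller, W. A. (1977): ``Some Properties of a Modification of the Limited Information Estimator,'' \emph{Econometrica}, 45, 939--953.

Kleibergen, F. and R. Paap (2006): ``Generalized Reduced Rank Tests Using the Singular Value Decomposition,'' \emph{Journal of Econometrics}, 133, 97--126.

Kraus, B., J. I. Cirac, S. Karnas and M. Lewenstein (2000): ``Separability in $2\times N$ Composite Quantum Systems,'' \emph{Physical Review A}, 61, 062302.

Lewis, D. J. and K. Mertens (2025): ``A Robust Test for Weak Instruments for 2SLS with Multiple Endogenous Regressors,'' \emph{Review of Economic Studies}, accepted manuscript.

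Lov\'asz, L. (1989): ``Singular Spaces of Matrices and Their Application in Combinatorics,'' \emph{Boletim da Sociedade Brasileira de Matem\'atica}, 20, 87--99.

Mart\'inez, \'A. D. and O. Ortega-Moreno (2026): ``Polarization Problems and Coxeter Systems,'' arXiv:2605.28744.

Montiel Olea, J. L. and C. Pflueger (2013): ``A Robust Test for Weak Instruments,'' \emph{Journal of Business \& Economic Statistics}, 31, 358--369.

Nagar, A. L. (1959): ``The Bias and Moment Matrix of the General $k$-Class Estimators of the Parameters in Simultaneous Equations,'' \emph{Econometrica}, 27, 575--595.

Rump, S. M. (1997): ``Theorems of Perron--Frobenius Type for Matrices without Sign Restrictions,'' \emph{Linear Algebra and its Applications}, 266, 1--42.

Staiger, D. and J. H. Stock (1997): ``Instrumental Variables Regression with Weak Instruments,'' \emph{Econometrica}, 65, 557--586.

Stock, J. H. and M. Yogo (2005): ``Testing for Weak Instruments in Linear IV Regression,'' in \emph{Identification and Inference for Econometric Models}, ed. by D. W. K. Andrews and J. H. Stock, Cambridge University Press, 80--108.

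Windmeijer, F. (2023): ``The Robust F-Statistic as a Test for Weak Instruments,'' arXiv:2309.01637.

\endgroup

\end{document}
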